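\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sj}{\mathsf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\kl}{\operatorname{kl}}

\title{Stationary measures for the Porous Medium Model in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
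\maketitle

\begin{abstract}
Blondel proved that every stationary measure of the Porous Medium Model on $\Z$ is a combination of a frozen measure and of Bernoulli measures. We treat $\Z^d$ for all $d$, without assuming translation invariance of the measure. If any neighbor of a bond can facilitate a jump, the same classification holds in every dimension. If only the sites aligned with the bond can do so, it fails for $d\geq2$. For this second model we find all stationary measures in the plane, and we show in every dimension that a stationary measure is a mixture of Bernoulli measures, up to a part in which mobile clusters have density zero. That part need not be reversible. Our results cover general rates for $d\leq 2$ and gradient rates for $d\geq3$.
\end{abstract}

\section{Introduction}

In the Porous Medium Model (PMM) on $\Z^d$, a particle crosses a bond $b=\{x,x+e\}$ at a rate equal to the number of particles in a set $K_b$ of facilitating sites:
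\begin{equation}\label{e:PMM}
c_b(\eta)=\mathbf 1_{\eta(x)\neq\eta(x+e)}\sum_{z\in K_b}\eta(z).
\end{equation}
There are two natural choices for $K_b$, which coincide when $d=1$. The \emph{axial} choice $K_b=\{x-e,x+2e\}$ is that of \cite{BT,GLT}, and leads to the hydrodynamic equation $\partial_t\rho=\Delta(\rho^2)$. In the \emph{isotropic} choice, $K_b$ consists of all sites outside $b$ that have a neighbor in $b$.

Blondel \cite{Blondel} showed that for $d=1$, and for all symmetric local rates that vanish exactly when \eqref{e:PMM} does, the stationary measures are generated by the frozen configurations and the Bernoulli measures $\mu_\rho$. Her proof uses the entropy method of Holley and Stroock \cite{HS}, see also \cite[Chapter IV]{Liggett}. Martinelli, Shapira and Toninelli \cite{MST} apply this method to non-conservative constrained models on $\Z$, and point out a logarithmic loss that stops their argument in the plane. For $d\geq3$ the method is insufficient even when the rates are positive, because it allows an entropy production of order $n^{d-2}$ in a box of side $n$.

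We prove that Blondel's classification holds for the isotropic PMM in every dimension (Theorem~\ref{t:iso}). The main step is a Liouville theorem for non-cooperative models (Theorem~\ref{t:liouville}), which also applies to the axial PMM. For the latter, the literal extension of the classification is false, and Theorem~\ref{t:axial} gives the correct statement in the plane.

For $d\geq3$ we argue as follows. If mobile clusters have positive density, a superharmonic function appears in the scaling limit. It forces a piece of the stationary measure to have small entropy per site, with respect to some $\mu_\rho$, in a large box around the origin. Running the dynamics then reduces this entropy in a smaller box, and we iterate until the entropy production vanishes. The iteration is modeled on large-scale regularity theory \cite{AL,AKM}, whose tools were brought to non-degenerate particle systems in \cite{GGM,FGW}. We also borrow weighted entropies from \cite{Fritz}, block replacement from \cite{GPV}, and paths built with a mobile cluster from \cite{BT,GLT,Shapira}.

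Section~\ref{s:facts} contains the combinatorial facts. Section~\ref{s:proofs} derives the theorems from two lemmas, which are proved in Sections~\ref{s:entropy} and~\ref{s:liouville}.

\section{Model and results}
\subsection{Notations and definitions}

Let $\Omega=\{0,1\}^{\Z^d}$, $\Omega_V=\{0,1\}^V$, and $\Lambda_n=[-n,n]^d\cap\Z^d$ for real $n>0$. For a measure $\pi$ on $\Omega$ and $\sigma\in\Omega_V$, we write $\pi(\sigma)=\pi(\eta_{|V}=\sigma)$. For finite $A\subset\Z^d$, set $\eta_A=\prod_{x\in A}\eta(x)$. Translations are denoted by $\tau_xf(\eta)=f(\eta(x+\cdot))$. A bond is a pair $b$ of nearest neighbors, $\eta^b$ is obtained by exchanging the two values on $b$, and $f^b(\eta)=f(\eta^b)$. The product measure of density $\rho$ is $\mu_\rho$. Constants $C,c>0$ may depend on the model and change from line to line.

\begin{assumption}\label{a:basic}
The rates $c_b:\Omega\to\R_+$ satisfy:
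\begin{itemize}
\item $c_{x+b}=\tau_xc_b$;
\item $c_b$ depends only on the sites of a set $N_b\supset b$ of diameter at most $r$, a fixed integer;
\item $c_b(\eta^b)=c_b(\eta)$, and (as a normalization) $c_b(\eta)=0$ if $\eta^b=\eta$.
\end{itemize}
\end{assumption}

This assumption is always in force. The process $(X_t)$ has generator $\cL f=\sum_bc_b(f^b-f)$ and semigroup $P_t$. A finite measure $\nu$ is stationary if $\nu(\cL f)=0$ for all local $f$, or equivalently if $\nu P_t=\nu$. It is reversible if, for every $b$, the map $\eta\mapsto\eta^b$ preserves the restriction of $\nu$ to $\{c_b>0\}$.

\begin{definition}\leavevmode
\begin{enumerate}
\item The jump $\eta\mapsto\eta^b$ is \emph{allowed} if $c_b(\eta)>0$. Two configurations are \emph{connected} if finitely many allowed jumps lead from one to the other.
\item A \emph{copy} of a finite set $\cC\ni0$ in $\eta$ is a fully occupied translate of $\cC$. We call $\cC$ a \emph{mobile cluster} if any two configurations that contain copies of $\cC$ and differ by a finite permutation are connected.
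\item The rates have the \emph{axial} (resp.\ \emph{isotropic}) \emph{constraint} if they vanish exactly when the axial (resp.\ isotropic) rates \eqref{e:PMM} do.
\item A \emph{close pair} consists of two sites at $\ell^1$-distance $1$ or $2$. The set $\cF$ of \emph{frozen} configurations is the set of those with no occupied close pair.
\end{enumerate}
\end{definition}

When $d\geq3$ we need the gradient condition, with the same conductivity in all directions. Write $c_i=c_{\{0,e_i\}}$ and $J_i=c_i\,(\eta(0)-\eta(e_i))$.

\begin{assumption}\label{a:grad}
There are local functions $h_{il}$ such that $J_i=\sum_{l=1}^d(h_{il}-\tau_{e_l}h_{il})$, and $\mu_\rho(c_i)$ does not depend on $i$.
\end{assumption}

Both versions of \eqref{e:PMM} satisfy it. Indeed $K_{\{0,e_i\}}$ is invariant under $z\mapsto e_i-z$, so $J_i$ is the sum over this set of the differences $\eta_{\{0,z\}}-\tau_{e_i-z}\eta_{\{0,z\}}$.

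We normalize $h_{il}$ to vanish on the empty configuration. Computing $\sum_xx_l\,\mathrm{Cov}_{\mu_\rho}(J_i,\eta(x))$ from the two expressions of $J_i$ gives the Einstein relation
\begin{equation}\label{e:einstein}
\mu_\rho(h_{il})=\delta_{il}\Phi(\rho),\qquad \Phi'(\rho)=\frac{\mu_\rho(c_i)}{2\rho(1-\rho)},\qquad\Phi(0)=0 .
\end{equation}
If there is a mobile cluster, a single hole can move, and so the polynomial $\Phi'$ is positive on $(0,1]$. Let $\nabla_{il}\phi(x)=\phi(x+e_i)-\phi(x)-\phi(x+e_i-e_l)+\phi(x-e_l)$, so that $\sum_i\nabla_{ii}$ is the discrete Laplacian $\Delta$. For summable $\phi$,
\begin{equation}\label{e:grad}
\cL\sum_x\phi(x)\eta(x)=\sum_{x,i,l}\nabla_{il}\phi(x)\,\tau_xh_{il}.
\end{equation}
We denote by $\Gamma_t=e^{t\Delta}\mathbf 1_{\{0\}}$ the discrete heat kernel.

\subsection{Main results}

\begin{theorem}\label{t:iso}
Suppose that the rates have the isotropic constraint and, if $d\geq3$, that Assumption~\ref{a:grad} holds. Then every stationary probability measure is of the form
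\[
\nu=\nu_\cF+\int_{(0,1]}\mu_\rho\,d\lambda(\rho),
\]
where $\nu_\cF$ is a measure concentrated on $\cF$ and $\lambda$ is a measure on $(0,1]$. In particular, this holds for the isotropic PMM in every dimension.
\end{theorem}

The case $d=1$ is the main theorem of \cite{Blondel}. We include $\rho=1$ to account for the full configuration.

\begin{theorem}\label{t:liouville}
Suppose that there is a mobile cluster $\cC$ and, if $d\geq3$, that Assumption~\ref{a:grad} holds. Then every stationary probability measure is of the form $\nu=\nu_0+\int_{(0,1]}\mu_\rho\,d\lambda(\rho)$, where $\nu_0$ is a stationary measure such that
\begin{equation}\label{e:zero}
\lim_{n\to\infty}\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}\nu_0(\eta_{x+\cC})=0 .
\end{equation}
If $d\leq2$, then $\nu$ is reversible and $\nu_0(\eta_{x+\cC})=0$ for all $x$.
\end{theorem}

This applies to the axial PMM in every dimension, with $\cC=\{0,1\}^d$. There $\nu_0$ need not be frozen, since particles can remain confined to a line, as observed in \cite{GLT}.

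\begin{theorem}\label{t:axial}
Suppose that the rates have the axial constraint.
\begin{enumerate}
\item If $d=2$, the stationary probability measures are exactly the mixtures of the measures $\bigotimes_x\mathrm{Ber}(\rho(x))$, where $\rho:\Z^2\to[0,1]$ is constant on each row and each column that contains a close pair $\{x,y\}$ with $\rho(x)\rho(y)>0$.
\item If $d\geq6$, there is a stationary probability measure that is not reversible.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether Assumption~\ref{a:grad} can be removed when $d\geq3$. For the axial model with $d\geq3$, we do not classify the measures satisfying \eqref{e:zero}, and we do not decide whether they are all reversible when $3\leq d\leq5$.
\end{remark}

\section{Facts about connections and reversible measures}\label{s:facts}

\begin{lemma}\label{l:clusters}
Under the axial constraint, $\{0,1\}^d$ is a mobile cluster. Under the isotropic constraint, $\{0,e_1\}$ is a mobile cluster, and every configuration outside $\cF$ is connected to one that contains a copy of it.
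\end{lemma}

\begin{proof}
For $d=1$ this is \cite[Lemma 1]{Blondel}, and the axial case goes back to \cite{BT,GLT}. Let $d\geq2$. An occupied pair $\{x,x+e\}$ is shifted by $e$ by exchanging first $\{x+e,x+2e\}$ and then $\{x,x+e\}$. Doing this line by line shifts an occupied cube. Under the isotropic constraint, a pair can also be shifted sideways, one particle after the other. These moves are facilitated by the copy itself, and affect only its old and new positions.

Let $b=\{x,x+e\}$ be disjoint from the copy. The positions at which a copy avoids $b$ form the complement of a box, which is connected. We can therefore bring the copy onto $x-e$ without touching $b$, exchange $b$, and retrace our steps. The complement of the copy is also connected, so these exchanges generate all its finite permutations. Hence both sets are mobile clusters.

Finally, under the isotropic constraint, two particles at distance $2$ become neighbors in one jump. A pair $\{x,x+e\}$ with $e\perp e_1$ is rotated by moving the second particle to $x+e+e_1$ and then to $x+e_1$.
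\end{proof}

For a finite measure $\pi$ and a finite set $V\supset N_b$, define
\[
D_b(\pi,V)=\sum_{\sigma\in\Omega_V}c_b(\sigma)\Big(\sqrt{\pi(\sigma^b)}-\sqrt{\pi(\sigma)}\Big)^2,
\qquad D_n(\pi)=\sum_{b:\,N_b\subset\Lambda_n}D_b(\pi,\Lambda_n).
\]
The function $(\sqrt s-\sqrt t)^2$ is homogeneous and subadditive. Hence $D_b$ is homogeneous and subadditive in $\pi$, and non-decreasing in $V$. Also $D_b\leq2\pi(c_b)$, and $\pi$ is reversible if and only if $D_n(\pi)=0$ for all $n$.

\begin{definition}
A \emph{current} across $b$ is a local function $J$ such that $J^b=-J$ and $J=0$ on $\{c_b=0\}$. We denote by $\cA$ the linear span of all currents.
\end{definition}

Note that $J_i$ is a current, and that reversible measures vanish on $\cA$.

\begin{lemma}\label{l:currents}
Let $\cC$ be a mobile cluster.
\begin{enumerate}
\item For every finite $V$ there is a finite $V'\supset V$ with the following property. If two configurations differ by a permutation of $V$ and both have a copy of $\cC$ in $V$, they are connected by at most $2^{|V'|}$ jumps across bonds with $N_b\subset V'$.
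\item If $|A|=|A'|$ and both sets contain a translate of $\cC$, then $\eta_A-\eta_{A'}\in\cA$. Under the isotropic constraint, it is enough that both contain a close pair.
\item Let $J$ be a current across $b$, let $Z$ be local, and let $V$ contain $N_b$ and the supports of $J$ and $Z$. For every probability measure $\pi$,
\begin{equation}\label{e:current}
|\pi(JZ)|\leq C_J\sqrt{D_b(\pi,V)\,\pi(c_bZ^2)}+C_J\|Z^b-Z\|_\infty .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A path of allowed jumps depends on finitely many sites, so the first point follows from the compactness of $\Omega$.

For the second, take a permutation $\varpi$ of $V=A\cup A'$ that maps $A$ to $A'$. Then $\eta_A-\eta_{A'}$ is the sum of $\mathbf 1_\sigma-\mathbf 1_{\varpi\sigma}$ over the $\sigma\in\Omega_{V'}$ that fill $A$. Each term telescopes into currents $\mathbf 1_\xi-\mathbf 1_{\xi^b}$. By Lemma~\ref{l:clusters}, the same argument works for close pairs in the isotropic case.

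For the third, replace $Z$ by $\bar Z=(Z+Z^b)/2$, at the cost of the last term of \eqref{e:current}. Then write $2\pi(J\bar Z)=\sum_\sigma J\bar Z(\sigma)(\pi(\sigma)-\pi(\sigma^b))$, and use $|J|\leq C_Jc_b$ and the Cauchy--Schwarz inequality.
\end{proof}

The next lemma adapts the last part of the argument of \cite{Blondel}.

\begin{lemma}\label{l:reversible}
Let $\nu$ be reversible.
\begin{enumerate}
\item If $\varpi$ is a finite permutation and $\nu$-almost every $\eta$ is connected to $\varpi\eta$, then $\nu$ is invariant under $\varpi$.
\item If $\cC$ is a mobile cluster, then $\nu=\nu_0+\int_{(0,1]}\mu_\rho\,d\lambda(\rho)$, where $\nu_0$ is reversible and $\nu_0(\eta_{x+\cC})=0$ for all $x$. Under the isotropic constraint, with $\cC=\{0,e_1\}$, the measure $\nu_0$ is concentrated on $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split a set of full measure into countably many pieces, according to the sequence of bonds that leads from $\eta$ to $\varpi\eta$. On each piece, $\varpi$ preserves the measure. This proves the first point.

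Let $\cE$ be the set of configurations with infinitely many copies of $\cC$. It is invariant under finite permutations, so the restrictions of $\nu$ to $\cE$ and to $\cE^c$ are reversible. The former is exchangeable by the first point, and de Finetti's theorem applies. Call the latter $\nu_0$. By Lemma~\ref{l:currents}, $\nu_0(\eta_{x+\cC})$ does not depend on $x$. It tends to $0$ at infinity by dominated convergence, so it vanishes. In the isotropic case, Lemma~\ref{l:currents} then gives $\nu_0(\eta_A)=0$ for every close pair $A$.
\end{proof}

\section{Proofs of Theorems~\ref{t:iso}--\ref{t:axial}}\label{s:proofs}

We rely on the following two lemmas. Set $A_n(\nu)=\sum_{b\subset\Lambda_n}\nu(c_b)$.

\begin{lemma}\label{l:HS}
Let $\nu$ be a stationary probability measure. If $d\leq2$, it is reversible. In any dimension, for large $n$,
\[
D_n(\nu)\leq Cn^{d-2}\qquad\text{and}\qquad D_n(\nu)\leq Cn^{-2}\big(1+A_{3n}(\nu)\log^2n\big).
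\]
\end{lemma}

\begin{lemma}\label{l:component}
Let $d\geq3$, let $\cC$ be a mobile cluster, and suppose Assumption~\ref{a:grad}. If a stationary probability measure $\nu$ does not satisfy \eqref{e:zero}, there is a non-zero reversible measure $\nu'\leq\nu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:liouville}]
For $d\leq2$, combine Lemmas~\ref{l:HS} and~\ref{l:reversible}. Let $d\geq3$, and let $\nu$ be an extremal stationary probability measure that violates \eqref{e:zero}. With $\nu'$ as in Lemma~\ref{l:component}, both $\nu'$ and $\nu-\nu'$ are stationary. So $\nu$ is proportional to $\nu'$, and is reversible. By Lemma~\ref{l:reversible} and extremality, $\nu=\mu_\rho$ for some $\rho>0$. The general case follows from Choquet's theorem, because \eqref{e:zero} is preserved under mixtures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
Take $\cC=\{0,e_1\}$. By Theorem~\ref{t:liouville} and Lemma~\ref{l:reversible}, it suffices to show that for $d\geq3$ a stationary probability measure $\nu$ satisfying \eqref{e:zero} is reversible.

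Expand local functions in the monomials $\eta_A$. Since $J_i$ vanishes on $\cF$, its expansion involves only sets $A$ that contain a close pair. We may thus delete all other monomials from the $h_{il}$, without affecting Assumption~\ref{a:grad}. By \eqref{e:einstein}, $\Phi'(\rho)\geq c\rho$, so $\Phi(\rho)/\rho^2$ is a polynomial that is positive on $[0,1]$. Write it as $\sum_m\beta_m\binom Nm\rho^m(1-\rho)^{N-m}$. For large $N$ all the $\beta_m$ are positive, because $\beta_m$ differs by $O(1/N)$ from the value of the polynomial at $m/N$. Fix $N$ sites outside $\cC$, let $m(\eta)$ be their number of particles, and put $W=\eta_\cC\,\beta_{m(\eta)}$. Then $c\eta_\cC\leq W\leq C\eta_\cC$ and $\mu_\rho(W)=\Phi(\rho)$. The coefficients of $h_{il}-\delta_{il}W$ therefore sum to zero in each degree, and Lemma~\ref{l:currents} gives $h_{il}-\delta_{il}W\in\cA$.

Let $w(x)=\nu(\tau_xW)$. Suppose that $A_n(\nu)=O(n^\beta)$ for some $\beta\in[2,d]$, as is the case for $\beta=d$. By \eqref{e:current} with $Z=1$ and Lemma~\ref{l:HS}, every $J\in\cA$ satisfies
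\begin{equation}\label{e:smallcurrent}
\sum_{x\in\Lambda_n}|\nu(\tau_xJ)|\leq C\sqrt{D_{2n}(\nu)A_{2n}(\nu)}=O(n^{\beta-1/2}).
\end{equation}
For $t\geq1$ we have $|\nabla_{il}\Gamma_t(x)|\leq Ct^{-1-d/2}(1+|x|/\sqrt t)^{-d-1}$. Stationarity and \eqref{e:grad} give
\[
\frac d{dt}\sum_x\Gamma_t(x)w(x)=\sum_{x,i,l}\nabla_{il}\Gamma_t(x)\,\nu\big(\tau_x(\delta_{il}W-h_{il})\big)=O\big(t^{-1+(\beta-1/2-d)/2}\big).
\]
By \eqref{e:zero}, $\sum_x\Gamma_t(x)w(x)\to0$ as $t\to\infty$. Integrating from $n^2$ to $\infty$, and using $\Gamma_{n^2}\geq cn^{-d}$ on $\Lambda_n$, we obtain $\sum_{\Lambda_n}w=O(n^{\beta-1/2})$.

Now $c_i$ is bounded by a linear combination of monomials of close pairs, hence by $CW$ plus an element of $\cA$. With \eqref{e:smallcurrent}, this yields $A_n(\nu)=O(n^{\beta-1/2})$. Iterating, we reach $A_n(\nu)=O(n^{3/2})$. Then $D_n(\nu)\to0$ by Lemma~\ref{l:HS}. This sequence is non-decreasing, so it vanishes.
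\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:axial}]
By a line we mean a line parallel to an axis. Whether a jump along a line is allowed depends only on that line, and such a jump requires an occupied close pair on it.

\emph{1.} The product measures in the statement are reversible: on each line, either the density is constant or almost surely no jump is allowed.

Conversely, let $\nu$ be extremal stationary. It is reversible by Lemma~\ref{l:HS}, so events that are almost surely invariant under allowed jumps are trivial. The marginal of $\nu$ on a line is reversible for the one-dimensional PMM. By Lemma~\ref{l:reversible} and triviality, a given line has either almost surely no occupied close pair, or almost surely infinitely many. Call it live in the second case. By Lemmas~\ref{l:clusters} and~\ref{l:reversible}, $\nu$ is invariant under the exchange of any bond of a live line, while the other bonds have rate zero almost surely.

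Consider the graph on $\Z^2$ formed by the bonds of the live lines. Its components are infinite or are single sites. The measure $\nu$ is invariant and ergodic under the finite permutations that preserve each component. By de Finetti's theorem for partially exchangeable families, $\nu$ is a product measure with constant density on each component. It has the required form, and Choquet's theorem concludes.

\emph{2.} Let $S_1$ and $S_2$ be the sublattices spanned by $e_1,e_2,e_3$ and by $e_4,e_5,e_6$. A line not contained in $S=S_1\cup S_2$ meets $S$ in at most one site. Hence configurations supported in $S$ remain so. Let $\mu$ be the product measure with density $\rho_1=1/3$ on $S_1$, $\rho_2=2/3$ on $S_2\setminus\{0\}$, and $0$ elsewhere.

The operator $g\mapsto\mu(\cL g\mid\eta_{|\Lambda_n})$ generates a Markov chain on $\Omega_{S\cap\Lambda_n}$. Let $f$ be the $\mu$-density of one of its stationary laws, and let $\nu_n=f\mu$. Then $\nu_n(\cL g)=0$ for $g$ supported in $\Lambda_n$, so any limit point $\nu$ of $(\nu_n)$ is stationary. Take $g=\log(f+\eps)$, use $\log s\leq2(\sqrt s-1)$, and let $\eps\to0$. This gives
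\[
0\leq\sum_b2\mu\big(c_b(\sqrt{ff^b}-f)\big).
\]
The terms with $0\in b$ are bounded, and the others equal $-\mu(c_b(\sqrt{f^b}-\sqrt f)^2)$. Thus $D_m(\nu_n)\leq C$ for all $m$ and $n$.

Let $A\subset S_i$ be finite and contain a three-dimensional cube of side $2$. The function $x\mapsto\nu_n(\eta_{x+A})-\rho_i^{|A|}$ on $S_i\simeq\Z^3$ has finite support. By Lemma~\ref{l:currents}, applied to jumps within $S_i$, its gradient is bounded in $\ell^2$ uniformly in $n$. By the Sobolev inequality, the function is bounded in $\ell^6$. Therefore $\nu(\eta_{x+A})\to\rho_i^{|A|}$ as $x\to\infty$ in $S_i$.

If $\nu$ were reversible, Lemma~\ref{l:reversible} would apply to its marginal on $S_i$, with $\int\rho^md\lambda=\rho_i^m$ for all $m\geq8$. This marginal would be Bernoulli with density $\rho_i$. That is impossible, since $0\in S_1\cap S_2$.
\end{proof}

\section{Entropy estimates and proof of Lemma~\ref{l:HS}}\label{s:entropy}

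\subsection{The entropy flux}

Fix $\rho\in(0,1)$, and put $\mu=\mu_\rho$ and $\hat\rho=\min(\rho,1-\rho)$. Let $\pi$ be a probability measure that charges all cylinders. We write $H(V)$ for the relative entropy of $\pi$ with respect to $\mu$ on $V$, and $H_n=H(\Lambda_n)$. Let $f=f_n$ be the $\mu$-density of $\pi$ on $\Lambda_n$, and $g=g_{n,b}=\log(f^b/f)$. If $N_b\subset\Lambda_n$, then
\begin{equation}\label{e:bulk}
\pi(c_bg)\leq2\pi\big(c_b(e^{g/2}-1)\big)=-D_b(\pi,\Lambda_n).
\end{equation}

Let $\partial_n$ be the set of the other bonds that meet $\Lambda_n$. For $b\in\partial_n$, let $\tilde f$ be the density on $\Lambda_n\cup N_b$, and set
\[
\Xi_{n,b}=\mu\big(c_b(\tilde f-\tilde f^b)_+\,g_+\big),\qquad Y_{n,b}=\pi\big(c_b\,g_+^2\,\mathbf 1_{\tilde f>\tilde f^b}\big).
\]
Since $g^b=-g$, we have $\pi(c_bg)\leq\Xi_{n,b}$. Seen in $\Lambda_n$, the exchange of $b$ is an exchange, a flip of one given site, or the identity. So $\pi(e^g)\leq C/\hat\rho$. On $\{g>0\}$ and for $s\in(0,1]$,
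\[
\tilde f(e^{sg}-1)+\tilde f^b(e^{-sg}-1)=(\tilde f-\tilde f^b)(1-e^{-sg})+\tilde f(2\cosh(sg)-2)\leq s(\tilde f-\tilde f^b)_+g+s^2\tilde fe^g .
\]
It follows that
\begin{equation}\label{e:expflux}
s^{-1}\pi\big(c_b(e^{sg}-1)\big)\leq\Xi_{n,b}+Cs/\hat\rho .
\end{equation}
By Cauchy--Schwarz, $\Xi_{n,b}^2\leq4D_b(\pi,\Lambda_n\cup N_b)Y_{n,b}$. The monotonicity of $D_b$ then gives
\begin{equation}\label{e:flux}
\Big(\sum_{b\in\partial_n}\Xi_{n,b}\Big)^2\leq4(D_{n+r}-D_n)\sum_{b\in\partial_n}Y_{n,b}.
\end{equation}

We claim that, for every $M\geq1$,
\begin{align}
Y_{n,b}&\leq M^2\pi(c_b)+Ce^{-M/2}/\hat\rho,\label{e:Y1}\\
\sum_{b\in\partial_n}Y_{n,b}&\leq CM^2(H_{n+r}-H_n)+Cn^{d-1}e^{-M/2}/\hat\rho .\label{e:Y2}
\end{align}
On $\{g>M\}$ we have $g^2\leq Ce^{g-M/2}$. This accounts for the last terms and proves \eqref{e:Y1}. Next let $\xi=|\tilde f^{1/2}-f^{1/2}|$. Where $0<g\leq M$ and $\tilde f>\tilde f^b$, we have $\sqrt{f^b}-\sqrt f\leq\xi+\xi^b$, and hence
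\[
\tilde f^{1/2}g\leq M\xi+2(\sqrt{f^b}-\sqrt f)\leq3M(\xi+\xi^b).
\]
The squared Hellinger distance is at most the relative entropy, so $\mu(\xi^2)\leq H(\Lambda_n\cup N_b)-H_n$. Split $\partial_n$ into boundedly many families, in each of which the sets $N_b$ are disjoint. Within a family, these conditional entropies sum to at most $H_{n+r}-H_n$, because $\mu$ is a product measure. This proves \eqref{e:Y2}.

\begin{proof}[Proof of Lemma~\ref{l:HS}]
Take $\rho=1/2$ and $\pi=(1-\eps)\nu+\eps\mu$. From $\pi(\cL\log f_n)=0$ and \eqref{e:bulk}, we get $D_n(\pi)\leq\sum_{\partial_n}\Xi_{n,b}$. Put $y_n=\sum_{b\in\partial_n}(M^2\nu(c_b)+e^{-M/2})$. Using \eqref{e:flux}, \eqref{e:Y1} and $D_b\leq2\pi(c_b)$, and letting $\eps\to0$, we find that $D_n=D_n(\nu)$ satisfies
\[
D_n^2\leq Cy_n(D_{n+r}-D_n),\qquad D_n\leq Cy_n .
\]
If $D_n>0$, this implies $1/D_n-1/D_{n+r}\geq c/y_n$, and so $1/D_n\geq c\sum_{i\geq0}1/y_{n+ir}$. For $d\leq2$ the series diverges, so $D_n=0$. In general, keep the terms with $i\leq n/r$ and apply Cauchy--Schwarz:
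\[
D_n\leq Cn^{-2}\big(M^2A_{3n}(\nu)+n^de^{-M/2}\big).
\]
It remains to choose $M=1$ or $M=2d\log n$.
\end{proof}

\subsection{Flat measures}

From now on $d\geq3$.

\begin{definition}
A probability measure $\pi$ is \emph{$(R,E,\rho)$-flat} if $E\leq\rho\leq1-E$ and $\pi(\sigma)\leq e^{4E|\Lambda_R|}\mu_\rho(\sigma)$ for all $\sigma\in\Omega_{\Lambda_R}$.
\end{definition}

To $R$ and $E$ we associate
\begin{equation}\label{e:MT}
M=4\log(1/E),\qquad T=R^2/M^6,\qquad\gamma=1/(8d).
\end{equation}
If $E\geq R^{1-d}$, then $E^{-\gamma}\leq R^{1/8}$, and $R$ is large as soon as $E$ is small.

\begin{lemma}\label{l:propagation}
Let $E$ be small enough, let $E\geq R^{1-d}$, and let $\pi$ be $(R,E,\rho)$-flat. For $t\leq T$, and with constants independent of $\rho$:
\begin{enumerate}
\item $H_{R/2}(\pi P_t)+\int_0^tD_{R/2}(\pi P_{t'})\,dt'\leq CER^d$;
\item if an event $A$ depends only on $\Lambda_{R/2}$ and $\mu_\rho(A)\leq e^{-E^\gamma R^d}$, then $\pi P_t(A)\leq e^{-\sqrt R}$.
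\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP_\pi$ be the law of the process, and let $\Q\leq e^\Theta\PP_\pi$ be a probability measure on paths, with one-time marginals $\Q_t$. We show that for all $\eps\in(0,1/4]$ and $t\leq T$,
\begin{equation}\label{e:controlled}
H_{R/2}(\Q_t)+\int_0^tD_{R/2}(\Q_{t'})\,dt'\leq C\big(\Theta/\eps+(E+\eps/E)R^d\big).
\end{equation}
The first point is the case $\Theta=0$, $\eps\to0$. For the second, take $\Q=\PP_\pi(\cdot\mid X_t\in A)$, $e^{-\Theta}=\pi P_t(A)$ and $\eps=E^{1+2\gamma}$. The left side is at least $E^\gamma R^d$, so $\Theta\geq cE^{1+3\gamma}R^d\geq cR^{5/8}\geq\sqrt R$.

To prove \eqref{e:controlled}, let $\lambda=R/M^2$, and let $(w_n)$ be the probability weights proportional to $e^{-n/\lambda}$ on the integers $n\geq R/2$. Set
\[
\mathcal H_t=\sum_nw_nH_n(\Q_t),\qquad\mathcal D_t=\sum_nw_nD_n(\Q_t),\qquad\Psi_t=\sum_nw_n\log f_{n,t},
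\]
where $f_{n,t}$ is the density of $\Q_t$ on $\Lambda_n$. These densities are Lipschitz in $t$, since $\Q\leq e^\Theta\PP_\pi$. In deriving \eqref{e:gronwall} below, we may assume that they are bounded away from zero, by mixing both $\Q$ and $\PP_\pi$ with a small multiple of $\PP_\mu$. We may also truncate the sum defining $\Psi_t$. Both approximations are removed by dominated convergence, as $H_n$, $D_n$ and $\sum_b\Xi_{n,b}$ grow at most polynomially in $n$.

The exponential of
\[
\eps\Psi_t(X_t)-\eps\Psi_0(X_0)-\int_0^t\Big(\eps\partial_{t'}\Psi_{t'}+\sum_bc_b\big(e^{\eps(\Psi_{t'}^b-\Psi_{t'})}-1\big)\Big)(X_{t'})\,dt'
\]
has mean $1$ under $\PP_\pi$. By Jensen's inequality, the expression itself has mean at most $\Theta$ under $\Q$. The term $\partial_{t'}\Psi_{t'}$ has mean zero under $\Q_{t'}$.

Fix $b$. Put $s_n=1/2$ if $N_b\subset\Lambda_n$, and $s_n=2r\eps/\lambda$ if $b\in\partial_n$. The second case occurs for at most $r$ values of $n$, and $w_n\leq1/\lambda$. Hence $\sum_n\eps w_n/s_n\leq1$, the sum being over the $n$ such that $b$ meets $\Lambda_n$. By convexity,
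\[
e^{\eps(\Psi^b-\Psi)}-1\leq\eps\sum_nw_n\,s_n^{-1}\big(e^{s_ng_{n,b}}-1\big).
\]
With \eqref{e:bulk}, \eqref{e:expflux} and $T/\lambda\leq R$, this gives
\[
\mathcal H_t-\mathcal H_0\leq\frac\Theta\eps+\frac{C\eps R^d}E+\int_0^t\Big(-\mathcal D_{t'}+\sum_nw_n\sum_{b\in\partial_n}\Xi_{n,b}\Big)dt'.
\]
We have $\sum_nw_n(D_{n+r}-D_n)\leq C\mathcal D/\lambda$, and likewise for $H$. By \eqref{e:flux}, \eqref{e:Y2} and $e^{-M/2}=E^2$, the double sum is at most $\mathcal D/2+CM^2\mathcal H/\lambda^2+CER^{d-1}/\lambda$. Since $M^2/\lambda^2=1/T$,
\begin{equation}\label{e:gronwall}
\mathcal H_t+\frac12\int_0^t\mathcal D\leq\mathcal H_0+\frac\Theta\eps+C\Big(E+\frac\eps E\Big)R^d+\frac CT\int_0^t\mathcal H .
\end{equation}
By flatness, $H_n(\Q_0)\leq\Theta+CER^d$ for $n\leq R$. The terms with $n>R$ contribute at most $CMe^{-M^2/2}R^d\leq CER^d$ to $\mathcal H_0$. Gronwall's lemma now yields \eqref{e:controlled}.
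\end{proof}

\subsection{Local equilibrium}

Let $\cC$ be a mobile cluster, and let $V\subset\Lambda_n$ be a disjoint union of $m$ cubes $B$ of side $\ell$. Let $\ell^du_B$ be the number of particles in $B$, and $\ell^dp_B$ the number of copies of $\cC$ in $B$. Thus $p_B\leq u_B$. For a profile $\mathbf u=(u_B)$, let $\mu_{\mathbf u}$ be the product measure on $\Omega_V$ with density $u_B$ on $B$. Given a probability measure $\pi$, define
\[
I(\eta)=\log\frac{\pi(\eta_{|V})}{\mu_{\mathbf u(\eta)}(\eta_{|V})}.
\]
If $\kl(u|\rho)$ denotes the relative entropy of $\mathrm{Ber}(u)$ with respect to $\mathrm{Ber}(\rho)$, then
\begin{equation}\label{e:split}
\log\frac{\pi(\eta_{|V})}{\mu_\rho(\eta_{|V})}=I(\eta)+\ell^d\sum_B\kl(u_B|\rho).
\end{equation}

\begin{lemma}\label{l:local}
For every $\eps>0$ there is $C_\eps$ such that, for all $\ell,M\geq C_\eps$,
\[
\pi\Big[\big(I-\ell^d\#\{B:p_B<\eps\}\big)_+\Big]\leq C_\eps M\big(\ell^2D_{2n}(\pi)+e^{-M}|V|+m\log\ell\big).
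\]
The same bound holds with $I$ replaced by $Z(\eta)=Z_{\mathbf u(\eta)}(\eta_{|V})$, for any functions $Z_{\mathbf u}$ such that $\mu_{\mathbf u}(e^{Z_{\mathbf u}})\leq2^m$.
\end{lemma}

\begin{proof}
There are $(\ell^d+1)^m$ profiles, so $\pi(e^{Z-I})\leq(2\ell^d+2)^m$ and $\pi[(Z-I)_+]\leq Cm\log\ell$. It is thus enough to treat $I$.

Order the cubes, and let $\pi_B$ be the conditional law of $\eta_{|B}$ given the previous cubes. Let $N$ be the number of particles in $B$, and $i_B=\log\big(\binom{\ell^d}N\pi_B(\eta_{|B})\big)$. Then $I\leq\sum_B(i_B+\log(\ell^d+1))$. We always have $i_B\leq\ell^d$, and $i_B\leq CMe^{-M}\ell^d$ if $1-u_B<e^{-M}$. It remains to bound $(i_B)_+$ on the event $\{p_B\geq\eps,\ 1-u_B\geq e^{-M}\}$.

We use the theorem of Lee and Yau \cite{LY}. Under the uniform measure on the configurations of $B$ with $N$ particles, $0<N<|B|$, every function $G$ satisfies
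\[
\mathrm{Ent}(G^2)\leq C\log\Big(\frac{|B|^2}{N(|B|-N)}\Big)\frac1{|B|}\sum_{x,y\in B}\E\big[(G(\sigma^{x,y})-G(\sigma))^2\big],
\]
where $\sigma^{x,y}$ has the values at $x$ and $y$ exchanged. For the relevant $N$ the logarithm is at most $2M$. Take $G^2=\chi(p_B)^2\binom{\ell^d}N\pi_B$, where $\chi$ increases linearly from $0$ to $1$ on $[\eps/2,\eps]$ and is constant on either side. Since $\E G^2\leq1$, we have $\E[G^2\log_+G^2]\leq\mathrm{Ent}(G^2)+\E G^2$. An exchange changes $\chi(p_B)$ by at most $C_\eps\ell^{-d}$. Sum over $N$, average over the previous cubes, and use subadditivity. The expectation of $(i_B)_+$ on the above event is then at most $C_\eps M(1+S_B)$, where
\[
S_B=\ell^{-d}\sum_{x,y\in B}\ \sum_{\sigma\in\Omega_{\Lambda_{2n}}}\mathbf 1_{p_B(\sigma)\geq\eps/2}\Big(\sqrt{\pi(\sigma^{x,y})}-\sqrt{\pi(\sigma)}\Big)^2 .
\]

The indicator is at most $4\eps^{-1}\ell^{-d}\sum_z\sigma_{z+\cC}$, the sum being over the translates $z+\cC\subset B\setminus\{x,y\}$. Fix $x,y,z$. Let $v_0,\dots,v_s$ be the lattice path from $z$ to $x$ and then to $y$ that adjusts the coordinates in order. Let $V_i=v_i+\Lambda_{r'}$, where $r'$ is a large constant. Mark the particles of the copy $z+\cC$, and the contents of $x$ and $y$. At step $i<s$, permute $V_i$ so that all the marks currently in $V_i$ land in $V_i\cap V_{i+1}$, the marked copy remaining a copy. At the end all marks are in $V_s$. Exchange the marks that came from $x$ and $y$, and undo the earlier steps.

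This writes $\sigma\mapsto\sigma^{x,y}$ as a product of $O(\ell)$ permutations that depend only on $x,y,z$. By Lemma~\ref{l:currents}, each is realized by boundedly many allowed jumps near some $v_i$. Given the step, such a jump determines $\sigma$ up to boundedly many choices. By Cauchy--Schwarz,
\[
\sum_\sigma\sigma_{z+\cC}\Big(\sqrt{\pi(\sigma^{x,y})}-\sqrt{\pi(\sigma)}\Big)^2\leq C\ell\sum_{i\leq s}\ \sum_{b\text{ near }v_i}D_b(\pi,\Lambda_{2n}).
\]
As $x,y,z$ vary, each site is visited $O(\ell^{2d+1})$ times. Hence $\sum_BS_B\leq C_\eps\ell^2D_{2n}(\pi)$, which concludes the proof.
\end{proof}

\section{Proof of the existence of a reversible component (Lemma~\ref{l:component})}\label{s:liouville}

Throughout this section we work under the hypotheses of Lemma~\ref{l:component}, and we put $k=|\cC|$. The first lemma below finds a flat piece of $\nu$, and the second improves flatness.

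\begin{lemma}\label{l:entry}
There is $\rho_0>0$ with the following property. For every small $E$, there are $\alpha>0$ and arbitrarily large $R$ such that $\nu\geq\alpha\pi$ for some $(R,E,\rho)$-flat measure $\pi$ with $\rho\geq2\rho_0$.
\end{lemma}

Recall \eqref{e:MT}, and define three small powers $\theta,\delta_1,\delta_2$ of $E$ by
\[
\delta_1=\theta^d,\qquad\delta_2=\delta_1^{2d+4},\qquad\delta_2^{d+3}=E^\gamma .
\]

\begin{lemma}\label{l:improve}
Let $E$ be small enough in terms of $\rho_0$, let $E\geq R^{1-d}$, and let $\pi$ be $(R,E,\rho)$-flat with $\rho\geq\rho_0$. Then
\[
\bar\pi:=\frac2T\int_{T/2}^T\pi P_t\,dt\ \geq\ \sum_i\alpha_i\pi_i ,
\]
where $\alpha_i\geq0$, $\sum_i\alpha_i\geq1-\theta^{1/5}$, and each $\pi_i$ is $(\theta R,\theta^{1/2}E,\rho_i)$-flat with $\rho_i\geq\rho-E^{1/4}$.
\end{lemma}

Let us first deduce Lemma~\ref{l:component}. Put $E_{n+1}=\theta_n^{1/2}E_n$ and $R_{n+1}=\theta_nR_n$, where $\theta_n=\theta(E_n)$. Fix $E_0$ so small that $\sum_n\theta_n^{1/5}\leq1/2$ and $\sum_nE_n^{1/4}\leq\rho_0$. Take $\alpha$ and a large $R_0$ from Lemma~\ref{l:entry}. Let $n$ be the last index such that $E_nR_n^{d-1}\geq1$. Then $E_nR_n^{d-1}\leq\theta_n^{-d}\leq R_n^{1/8}$. As $R_0\to\infty$ we have $n\to\infty$, so $E_n\to0$ and $R_n\to\infty$.

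Domination by $\nu$ is preserved by $P_t$, and the averaging in Lemma~\ref{l:improve} depends only on $R$ and $E$. After $n$ applications of that lemma, $\nu$ dominates a positive combination of $(R_n,E_n,\cdot)$-flat measures, of total mass at least $\alpha/2$. Average once more in time. By Lemma~\ref{l:propagation} and subadditivity, the resulting measure $\nu''\leq\nu$ satisfies
\[
D_{R_n/2}(\nu'')\leq CE_nR_n^{d-2}\log^6R_n\leq CR_n^{-7/8}\log^6R_n .
\]
Any limit point $\nu'$ of $\nu''$ as $R_0\to\infty$ is therefore reversible. It is dominated by $\nu$ and has mass at least $\alpha/2$. This proves Lemma~\ref{l:component}.

\subsection{Proof of Lemma~\ref{l:entry}}

We write $Q_\delta(y)=y+[-\delta,\delta]^d$, and $\av_Q$ for the average over a cube $Q\subset\R^d$. Let $\kappa$ be a smooth probability density supported in $Q_1(0)$. Set $\kappa_\delta=\delta^{-d}\kappa(\cdot/\delta)$, and write $f_\delta=\kappa_\delta*f$ for a function $f$ on $\R^d$. The letter $O$ denotes an arbitrary bounded open subset of $\R^d$.

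\medskip\noindent\emph{Step 1: the scaling limit.}
Let $L\to\infty$ along a sequence on which the averages in \eqref{e:zero} stay away from zero. By compactness and Skorokhod's theorem, after extraction we can couple configurations $\eta^L$ of law $\nu$ with the following property. Almost surely, for every local $\psi$, the function $y\mapsto\tau_{\lfloor Ly\rfloor}\psi(\eta^L)$ converges weakly-$*$ in $L^\infty(\R^d)$ to a random function $[\psi]$. In particular,
\[
\psi^{L,\delta}(y):=L^{-d}\sum_x\kappa_\delta(y-x/L)\,\tau_x\psi ,
\]
evaluated at $\eta^L$, converges to $[\psi]_\delta(y)$. Put $u=[\eta(0)]$, $p=[\eta_\cC]$ and $v=p^{1/k}$. By our choice of sequence, $\E\int_{Q_1(0)}p>0$. We claim that
\begin{equation}\label{e:LE}
[\psi]=\mu_u(\psi)\quad\text{almost everywhere on }\{p>0\}.
\end{equation}

Cover $O$ by dyadic cubes $Q$ of side $\delta$. Apply a translate of Lemma~\ref{l:local} separately to each of the corresponding lattice cubes $B$, of side $\ell=\lfloor\delta L\rfloor$. Take $Z=c\ell^d(\psi_B-\mu_{u_B}(\psi))^2$, where $\psi_B$ is the average of the translates of $\psi$ supported in $B$. For small $c$ this is admissible, by the bounded differences inequality. By Lemma~\ref{l:HS}, the Dirichlet forms add up to at most $C_OL^{d-2}$. Letting $L\to\infty$ gives
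\[
\E\sum_Q|Q|\,\mathbf 1_{\av_Qp>\eps}\big(\av_Q[\psi]-\mu_{\av_Qu}(\psi)\big)^2\leq C_{\eps,O,\psi}M(\delta^2+e^{-M}).
\]
Now let $\delta\to0$, $M\to\infty$ and $\eps\to0$, in this order. This proves \eqref{e:LE}.

In particular $v=u\mathbf 1_{p>0}$. Considering separately $p=0$ and $p=u^k$, we get
\begin{equation}\label{e:up}
|u-\varrho|\leq\eps^{-k}|p-\varrho^k|\qquad\text{for all }\varrho\in[\eps,1].
\end{equation}

\medskip\noindent\emph{Step 2: energy bounds.}
Let $J$ be a current across $b$. Apply \eqref{e:current} to the translates of $J$, with $Z=J^{L,\delta}/(c_b^{L,\delta}+\eps)$. An exchange changes $Z$ by $O(L^{-d})$. Summing with the weights of $J^{L,\delta}$, and using Cauchy--Schwarz, we find for $y\in O$ and $\delta\leq1$
\[
\nu\Big(\frac{(J^{L,\delta})^2}{c_b^{L,\delta}+\eps}\Big)\leq CL^{-d}\sum_x\kappa_\delta(y-x/L)D_{x+b}(\nu,\Lambda_{C_OL})+C_{\delta,\eps}L^{-d}.
\]
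By Lemma~\ref{l:HS}, and since $d\geq3$, the integral of the left side over $O$ is at most $(C_O+o(1))L^{-2}$, with $C_O$ independent of $\delta$ and $\eps$.

Define the distribution $\sj$ by $\sj_i=-\sum_l\partial_l[h_{il}]$. Summation by parts shows that $LJ_i^{L,\delta}\to(\sj_i)_\delta$, and that $L(\eta_{\cC+e_i}-\eta_\cC)^{L,\delta}\to\partial_ip_\delta$. Recall that $\eta_{\cC+e_i}-\eta_\cC\in\cA$. By Fatou's lemma, $\nabla p_\delta$ and $\sj_\delta$ are bounded in $L^2(\PP\times O)$. So $\nabla p$ and $\sj$ belong to this space, and a second use of Fatou's lemma gives
\begin{equation}\label{e:energy}
\sup_{\eps>0}\ \E\int_O\Big(|\nabla p|^2+\sum_i\frac{\sj_i^2}{[c_i]+\eps}\Big)<\infty .
\end{equation}

By \eqref{e:LE} and \eqref{e:einstein}, the bounded matrix $[h_{il}]-\delta_{il}\Phi(v\vee\eps)$ vanishes on $\{v\geq\eps\}$. Its divergence is $-\sj-\nabla\Phi(v\vee\eps)\in L^2_{\rm loc}$. At almost every $y$ with $v(y)>\eps$, the Poincar\'e inequality for $p$ shows that $\{v<\eps\}$ fills a fraction $O(\delta^2)$ of $Q_\delta(y)$. So the mollified divergence is $O(\delta)$ at $y$. Define $\nabla v$ from $\nabla p$ by the chain rule on $\{v>0\}$, and as $0$ elsewhere. We have proved the first of the two statements below, and the second follows from it by \eqref{e:energy}, \eqref{e:LE} and \eqref{e:einstein}:
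\begin{equation}\label{e:fick}
\sj=-\Phi'(v)\nabla v\ \text{ on }\{v>0\},\qquad\E\int_{O\cap\{v>0\}}\frac{\Phi'(v)|\nabla v|^2}v<\infty .
\end{equation}

\medskip\noindent\emph{Step 3: a criterion for flatness.}
Fix $0<E\leq\eps\leq1/2$. Choose a finite set $S\subset[\eps,1-E]$ such that every $\varrho\in[\eps,1]$ satisfies $\kl(\varrho|\rho)\leq2E$ for some $\rho\in S$. To a cube $Q=Q_\delta(y)$ we associate $\Lambda=\lfloor Ly\rfloor+\Lambda_{\delta L}$ and the events
\[
\cG_\rho=\big\{\eta:\ \nu(\eta_{|\Lambda})\leq e^{3E|\Lambda|}\mu_\rho(\eta_{|\Lambda})\big\}.
\]
If $\nu(\cG_\rho)\geq e^{-E|\Lambda|}$, then $\nu(\cdot\mid\cG_\rho)$ is a translate of a $(\delta L,E,\rho)$-flat measure. We claim that there is $\vartheta=\vartheta(\eps,E)>0$ such that, for every $Q$,
\begin{equation}\label{e:criterion}
\lim_{L\to\infty}\PP\Big(\min_{\varrho\in[\eps,1]}\av_Q|p-\varrho^k|\leq\vartheta\ \text{ and }\ \eta^L\notin\bigcup_{\rho\in S}\cG_\rho\Big)=0 .
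\end{equation}

Cut $\Lambda$ into $n^d$ equal cubes and $O(L^{d-1})$ remaining sites, which are negligible. Suppose that $\av_Q|p-\varrho^k|\leq\vartheta$, and choose $\rho\in S$ for this $\varrho$. If $\vartheta$ is small, \eqref{e:up} gives $\av_Q\kl(u|\rho)<9E/4$. By convexity, the last term of \eqref{e:split} is then at most $9E|\Lambda|/4$ for large $L$. For large $L$, the fraction of cubes with $p_B<\eps^k/2$ is at most $2\vartheta\eps^{-k}\leq E/4$. By Lemmas~\ref{l:local} and~\ref{l:HS}, the probability that $I-\ell^d\#\{p_B<\eps^k/2\}$ exceeds $E|\Lambda|/4$ is at most $C_{\eps,E,Q}M(n^{-2}+e^{-M})+o(1)$. Letting $n\to\infty$ and then $M\to\infty$ proves \eqref{e:criterion}.

\medskip\noindent\emph{Step 4: regions with mobile clusters do not lose them.}
Let $G\geq0$ be smooth on $[0,2]$, with $G=0$ on $[0,3\eps]$ and $(G')^2\leq CG$. Let $\phi\geq0$ be smooth with compact support. We prove that
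\begin{equation}\label{e:super}
\E\int\nabla\big(\phi\,G'(v)\big)\cdot\sj\leq0 .
\end{equation}
In this step, constants may depend on $G$, $\eps$ and $\phi$, and $\langle\cdot\rangle$ stands for $\int\phi(y)\E[\,\cdot\,]dy$. Put $\eps'=\eps^k/2$. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $[0,\eps'/2]$ and to $1$ on $[\eps',\infty)$. Define
\[
\mathsf A_\delta=-\big\langle\chi(p_\delta)G'(u_\delta)\operatorname{div}\sj_\delta\big\rangle=\E\int\nabla\big(\phi\,\chi(p_\delta)G'(u_\delta)\big)\cdot\sj_\delta .
\]
Where $p_\delta(y)\geq\eps'/2$, \eqref{e:up} and the Poincar\'e inequality give
\[
|\nabla u_\delta(y)|\leq C\delta^{-1}\av_{Q_\delta(y)}|p-p_\delta(y)|\leq C\av_{Q_\delta(y)}|\nabla p| .
\]
So the gradient of $\chi(p_\delta)G'(u_\delta)$ is bounded in $L^2(\PP\times O)$. This function converges almost everywhere to $\chi(p)G'(u)=G'(v)$, and $\sj_\delta\to\sj$ strongly in $L^2$. Hence $\mathsf A_\delta$ converges to the left side of \eqref{e:super} as $\delta\to0$.

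Run the process from $\eta^L$. Let $U_t$ and $\Pi_t$ be the values of $\eta(0)^{L,\delta}(y)$ and $\eta_\cC^{L,\delta}(y)$ at time $L^2t$, and let $\chi_t=\chi(\Pi_t)$. By \eqref{e:grad}, $U_t-U_0=\int_0^tW_{t'}dt'$ up to a martingale of variance $O(L^{-d})$. Here $W$ is stationary in time, it is bounded uniformly in $L$, and $W_0\to-\operatorname{div}\sj_\delta$. Since $\sj\in L^2$ and $\int\nabla\kappa=0$,
\begin{equation}\label{e:W}
\lim_L\langle W_0^2\rangle=o(\delta^{-2})\qquad(\delta\to0).
\end{equation}

Let $R=3\delta L$. For $\rho\geq\eps$ and large $L$, we have $\mu_\rho(\eta_\cC^{L,\delta}(y)<\eps')\leq e^{-c_\eps R^d}$, with $c_\eps$ independent of $\delta$. Fix a small $E\leq\eps$ such that $E^\gamma\leq c_\eps$. With $M$ as in \eqref{e:MT}, put $s=\delta^2/M^6$ and
\[
m_\pm=\limsup_L\ \sup_{t\leq s}\big\langle G(U_t)(\chi_t-\chi_0)_\pm\big\rangle .
\]

We first show that $m_-=o(\delta^2)$. The integrand vanishes unless $U_t\geq3\eps$, $\Pi_0\geq\eps'/2$ and $\Pi_t<\eps'$. We discard two events, whose indicators have mean $o(\delta^2)$ under $\langle\cdot\rangle$ in the limit $L\to\infty$.
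\begin{itemize}
\item The event $|U_t-U_0|\geq\eps$, by \eqref{e:W} and Chebyshev's inequality.
\item The event $\av_Q|p-p_\delta(y)|>\vartheta$, where $Q=Q_{3\delta}(y)$. It implies $\av_Q|\nabla p|^2\geq c\vartheta^2\delta^{-2}$, and these averages are uniformly integrable as $\delta\to0$.
\end{itemize}
On what remains, $u_\delta(y)\geq2\eps$ and $p_\delta(y)\geq\eps'/2$ in the limit. After decreasing $\vartheta$ if necessary, \eqref{e:up} then gives $p_\delta(y)^{1/k}\geq\eps$. By \eqref{e:criterion} for the cube $Q$, we may therefore assume that $\eta^L\in\cG_\rho$ for some $\rho\in S$. But Lemma~\ref{l:propagation} gives, uniformly in $t\leq s$,
\[
\PP(\eta^L\in\cG_\rho,\ \Pi_t<\eps')\leq e^{-\sqrt R}+e^{-E|\Lambda_R|}\longrightarrow0 .
\]
This proves that $m_-=o(\delta^2)$.

By stationarity, $\langle G(U_t)\chi_t\rangle=\langle G(U_0)\chi_0\rangle$. With Dynkin's formula we get, uniformly in $t\leq s$ as $L\to\infty$,
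\[
\big\langle G(U_t)(\chi_t-\chi_0)\big\rangle=-\big\langle\chi_0(G(U_t)-G(U_0))\big\rangle
=-t\mathsf A_\delta+\int_0^t\big\langle(\chi_{t'}-\chi_0)G'(U_{t'})W_{t'}\big\rangle dt'+o(1).
\]
By $(G')^2\leq CG$, Cauchy--Schwarz and \eqref{e:W}, the integral is asymptotically at most $o(\delta)\sqrt{m_++m_-}$ in absolute value. Since $\mathsf A_\delta$ is bounded, we get $m_+\leq m_-+C\delta^2+o(\delta)\sqrt{m_++m_-}$, and thus $m_+=O(\delta^2)$. Taking $t=s$ now gives $s\mathsf A_\delta\leq m_-+o(\delta^2)=o(\delta^2)$. This proves \eqref{e:super}.

\medskip\noindent\emph{Step 5: conclusion.}
Apply \eqref{e:super} to $G(v)=\zeta(v/\eps)^2(2v-v^2/2)$, where $\zeta$ is smooth, $\zeta=0$ on $[0,3]$ and $\zeta=1$ on $[4,\infty)$. Uniformly in $\eps$, we have $|G'|\leq C$ and $|G''(v)|\leq C/v$. So \eqref{e:fick} allows us to let $\eps\to0$ by dominated convergence. With $F(v)=\int_0^v(2-z)\Phi'(z)\,dz$, we obtain in the sense of distributions
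\[
-\Delta\,\E F(v)\geq\E\big[\Phi'(v)|\nabla v|^2\big]\geq c\,\E|\nabla F(v)|^2 .
\]

Thus $\E F(v)$ is bounded, non-negative, superharmonic, and not almost everywhere zero. By the mean value inequality, it is at least some $c_0>0$ almost everywhere on $Q_1(0)$. Let $\mathfrak m(t)$ be the mass of $-\Delta\,\E F(v)$ in the ball of radius $t$ around the origin. The spherical means of $\E F(v)$ are bounded, so $\int_0^1t^{1-d}\mathfrak m(t)\,dt<\infty$, and $\mathfrak m(t)=o(t^{d-2})$ as $t\to0$. Writing $Q=Q_\delta(0)$, the Poincar\'e inequality gives
\[
\E\av_Q\big|F(v)-\av_QF(v)\big|^2\longrightarrow0\qquad(\delta\to0).
\]
Moreover, $\av_QF(v)\geq c_0/2$ with probability at least $c_0/(2F(1))$.

The function $F$ is continuous and strictly increasing on $[0,1]$. Put $2\rho_0=\eps=\min(F^{-1}(c_0/2),1/2)$. Given $E\leq\eps$, we can fix $\delta$ such that the first condition in \eqref{e:criterion} holds with positive probability. Then $\max_{\rho\in S}\nu(\cG_\rho)$ stays above some $\alpha>0$ as $L\to\infty$. The corresponding measures $\nu(\cdot\mid\cG_\rho)$ prove the lemma, with $R=\delta L$. \qed

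\subsection{Proof of Lemma~\ref{l:improve}}

Constants may now depend on $\rho_0$, and $A\lesssim A'$ means $A\leq CM^CA'$. Any fixed positive power of $\theta$ absorbs such a factor when $E$ is small. Put
\[
\pi_t=\pi P_t,\quad q=1-\rho,\quad a=\sqrt{Eq}\in[E,q],\quad\bar\eta=\eta-\rho,\quad R'=\theta R,\quad E'=\theta^{1/2}E .
\]
We keep track of $q$ because $\rho$ may be close to $1$. We shall repeatedly use $ER^d\geq R$ and $\delta_2^{-d-3}\leq R^{1/8}$.

\medskip\noindent\emph{Step 1: two grids.}
For $i=1,2$, tile $\Z^d$ by cubes of side $\ell_i=\lfloor\delta_iR\rfloor$. Let $V_1$ be the union of the $\ell_1$-cubes that meet $\Lambda_{R'}$, and $V_2$ the union of the $\ell_2$-cubes that meet $\Lambda_{R/5}$. Let $\cG$ be the event that all these cubes satisfy $|u_B-\rho|\leq\delta_2$ and $p_B\geq\rho_0^k/2$. Then
\[
\mu_\rho(\cG^c)\leq C\delta_2^{-d}e^{-c\delta_2^{d+2}R^d}\leq e^{-E^\gamma R^d}.
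\]
By Lemma~\ref{l:propagation}, $\pi_t(\cG^c)\leq e^{-\sqrt R}\leq E^4$ for $t\leq T$. The same lemma shows that $D_{R/2}(\bar\pi)$ and the time average of $D_{R/2}(\pi_t)$ are $\lesssim ER^{d-2}$. Lemma~\ref{l:local} on $V_i$ therefore gives, for admissible $Z$ (which may depend on $t$ in the first bound),
\begin{equation}\label{e:twogrids}
\frac1T\int_0^T\pi_t(Z_+\mathbf 1_\cG)\,dt\lesssim\delta_i^2ER^d,\qquad\bar\pi\big((I_++Z_+)\mathbf 1_\cG\big)\lesssim\delta_i^2ER^d .
\end{equation}
Here $I$ is computed for $\bar\pi$.

\medskip\noindent\emph{Step 2: linearization.}
For $|\phi|\leq1$ and $|s|\leq1$, we have $\log\mu_\rho(e^{s\phi(x)\bar\eta(x)})\leq Cs^2q$. Use the entropy inequality with $s=\sqrt{E/q}$, together with Lemma~\ref{l:propagation}. For $|\phi|\leq1$ supported in $\Lambda_{R/2}$, this gives
\begin{equation}\label{e:linear}
\pi_t\Big|\sum_x\phi(x)\bar\eta(x)\Big|\leq CaR^d,\qquad\pi_t\Big(\ell_2^d\sum_{B\subset V_2}|u_B-\rho|\Big)\leq CaR^d .
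\end{equation}
In the second bound $B$ ranges over the $\ell_2$-cubes, and the choice of signs costs an entropy $C\delta_2^{-d}\leq ER^d$. In particular, the mean number of holes in $\Lambda_{R/2}$ is at most $CqR^d$.

Now let $\psi=\prod_{z\in A}\bar\eta(z)$, for a fixed set $A$ with $|A|\geq2$. Let $|\phi_t|\leq1$ be supported in $\Lambda_{R/6}$. We claim that
\begin{equation}\label{e:nonlinear}
\frac1T\int_0^T\pi_t\Big|\sum_x\phi_t(x)\tau_x\psi\Big|\,dt\lesssim\delta_2aR^d .
\end{equation}
The event $\cG^c$ contributes at most $CE^4R^d$. Use the $\ell_2$-cubes. On $\cG$,
\[
\Big|\sum_x\phi_t(x)\mu_{\mathbf u}(\tau_x\psi)\Big|\leq C\delta_2\,\ell_2^d\sum_B|u_B-\rho|,
\]
which is controlled by \eqref{e:linear}. It remains to treat $Y=\sum_x\phi_t(x)(\tau_x\psi-\mu_{\mathbf u}(\tau_x\psi))$. Under $\mu_{\mathbf u}$, the variance of $\tau_x\psi$ is at most $C$ times the probability of a hole in $x+A$. Split $Y$ into boundedly many sums of independent terms, and use H\"older's inequality. This shows that
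\[
Z=s|Y|-Cs^2\ell_2^d\sum_B(1-u_B)
\]
is admissible for $0<s\leq1$. Taking $s=\delta_2\sqrt{E/q}$ in \eqref{e:twogrids} proves \eqref{e:nonlinear}.

\medskip\noindent\emph{Step 3: comparison with the heat equation.}
From now on $B$ ranges over the $\ell_1$-cubes of $V_1$, of which there are at most $\delta_1^{-d}$. Let $\omega^B$ be probability weights supported in $B$, which are translates of each other. We choose them so that their discrete derivatives of order $n\leq3$ are bounded by $C\ell_1^{-d-n}$. Fix $\tau\in[T/2,T]$, and put $\phi_t^B=\Gamma_{(\tau-t)\Phi'(\rho)}*\omega^B$. The derivatives of $\phi_t^B$ obey the same bounds. Outside $\Lambda_{R/7}$, their $\ell^1$ norms are at most $C\ell_1^{-n}e^{-c\min(M^6,R)}\leq\ell_1^{-n}E^4$. This region contributes at most $C\delta_1^{-2}E^2\leq\delta_2a$ to each of the terms below, and we disregard it.

Write $(\phi,\bar\eta)=\sum_x\phi(x)\bar\eta(x)$. By \eqref{e:grad},
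\[
(\partial_t+\cL)(\phi_t^B,\bar\eta)=\sum_{x,i,l}\nabla_{il}\phi^B_t(x)\,\tau_x\Big(h_{il}-\delta_{il}\Phi(\rho)-\delta_{il}\Phi'(\rho)\bar\eta(0)\Big).
\]
By \eqref{e:einstein}, the function in brackets is a linear combination, with bounded coefficients, of products $\psi$ as in Step~2 and of differences $\bar\eta(z)-\bar\eta(0)$. There are thus three terms in Dynkin's formula on $[0,\tau]$.
\begin{itemize}
\item By \eqref{e:nonlinear}, the products contribute $\lesssim T\ell_1^{-d-2}\delta_2aR^d$ in $L^1$.
\item By summation by parts and \eqref{e:linear}, the differences contribute at most $CT\ell_1^{-d-3}aR^d$ in $L^1$.
\item Every jump involves a hole, so the martingale has variance at most $CT\ell_1^{-2d-2}qR^d\leq C\delta_1^{-2d-2}a^2/R$.
\end{itemize}
In $L^1$, each term is $\lesssim\delta_1^{-d-3}\delta_2a=\delta_1^{d+1}a$. Summing over $B$, we get
\begin{equation}\label{e:duhamel}
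\E_\pi\max_B\big|(\omega^B,\bar X_\tau)-(\phi_0^B,\bar X_0)\big|\lesssim\theta a .
\end{equation}

Fix one cube $B_0$. Since $\Phi'(\rho)\tau\geq cR^2/M^6$, the usual bounds on $\Gamma$ and its gradient give $\|\phi_0^B\|_\infty\lesssim R^{-d}$ and $\|\phi_0^B-\phi_0^{B_0}\|_\infty\lesssim\theta R^{-d}$. For $|\phi|\leq1$ supported in $\Lambda_R$, flatness and the exponential bound of Step~2 give $\pi(|(\phi,\bar\eta)|>CaR^d)\leq2e^{-ER^d}$, provided $C$ is large.

Set $\zeta_B=\sum_x\omega^B(x)(1-\eta(x))$ and $\zeta=\zeta_{B_0}$. Combine the last bounds with \eqref{e:duhamel} and Markov's inequality, and average over $\tau$. Outside an event of $\bar\pi$-probability $\lesssim\theta^{1/4}$,
\[
|\zeta-q|\lesssim a,\qquad\max_B|\zeta_B-\zeta|\leq\theta^{3/4}a .
\]
These two bounds imply
\begin{equation}\label{e:hell}
\max_B\big(\sqrt{\zeta_B}-\sqrt\zeta\big)^2\lesssim\theta^{3/4}E .
\end{equation}
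Indeed, if $\zeta\geq q/2$, the left side is at most $2\theta^{3/2}a^2/q=2\theta^{3/2}E$. Otherwise $q\lesssim a$, hence $a\lesssim E$, and the left side is at most $\max_B|\zeta_B-\zeta|$.

\medskip\noindent\emph{Step 4: conclusion.}
By Bernstein's inequality, $\mu_{\mathbf u}\big(\ell_1^d(\sqrt{\zeta_B}-\sqrt{1-u_B})^2>z\big)\leq2e^{-cz}$ for each fixed profile $\mathbf u$. So $Z=c\ell_1^d\sum_B(\sqrt{\zeta_B}-\sqrt{1-u_B})^2$ is admissible for small $c$. Apply \eqref{e:twogrids} on $V_1$, noting that $\delta_1^2R^d=\theta^dR'^d$. Outside an event of $\bar\pi$-probability $\lesssim\theta$,
\begin{equation}\label{e:IZ}
I_++Z\leq\theta ER'^d .
\end{equation}

Let $q'$ be the smallest multiple of $E^2$ that exceeds $\zeta$, and let $\rho'=1-q'$. Outside the exceptional events, $\rho'\geq\rho-E^{1/4}\geq\rho_0/2$. As $q'\geq E^2$, we have $\kl(u|\rho')\leq CM(\sqrt{1-u}-\sqrt{q'})^2$ for all $u\in[0,1]$. By \eqref{e:split}, \eqref{e:hell} and \eqref{e:IZ},
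\[
\log\frac{\bar\pi(\eta_{|V_1})}{\mu_{\rho'}(\eta_{|V_1})}\leq CM^C\theta^{3/4}ER'^d\leq E'|\Lambda_{R'}| .
\]

Split the non-exceptional event according to the value of $q'$, and discard the pieces of probability less than $E^3$. The total mass lost is at most $CM^C\theta^{1/4}+CE\leq\theta^{1/5}$. Let $\pi_i$ be $\bar\pi$ conditioned on a remaining piece, and let $\alpha_i$ be the probability of that piece. Since $E^{-3}\leq e^{E'|\Lambda_{R'}|}$, we have $\pi_i\leq e^{2E'|\Lambda_{R'}|}\mu_{\rho'}$ on $V_1$, and hence on $\Lambda_{R'}$. Replacing $\rho'$ by $\rho_i=\min(\rho',1-E')$ costs a further factor of at most $e^{2E'|\Lambda_{R'}|}$. So $\pi_i$ is $(R',E',\rho_i)$-flat. \qed

\end{document}
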